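\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\oV}{\overline{V}}
\newcommand{\ov}{\overline{v}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\ti}{\widetilde{\iota}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\dd}{\,\mathrm{d}}
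\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Charmenability via the Bruhat decomposition]{Charmenability of higher rank lattices\\ via the Bruhat decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Boutonnet and Houdayer proved that lattices in higher rank simple algebraic groups over local fields are charfinite, by means of a noncommutative Nevo--Zimmer theorem. We give short proofs of both theorems in full generality. The analysis of stabilizers and the Gauss map are replaced by an elementary property of Bruhat cells, applied on a primitive ideal space. The argument is the same over all local fields and needs no ergodicity assumption.
\end{abstract}

\maketitle

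%%%%%%%%%%
\section{Introduction and statements of the main results}

A countable group $\Gamma$ acts by conjugation on the compact convex set $\cP(\Gamma)$ of its positive definite functions with value $1$ at the identity. The fixed points are the \emph{characters} of $\Gamma$. We write $(\pi_\varphi,\cH_\varphi,\xi_\varphi)$ for the GNS triple of $\varphi\in\cP(\Gamma)$, and $\Rad(\Gamma)$ for the amenable radical. A character $\varphi$ is extremal exactly when $\pi_\varphi(\Gamma)''$ is a factor.

\begin{defn*}[\cite{BBHP22}]
Consider the following conditions on $\Gamma$.
\begin{itemize}
\item[(P1)] There is a character in each nonempty invariant compact convex subset of $\cP(\Gamma)$.
\item[(P2)] If an extremal character $\varphi$ is not supported on $\Rad(\Gamma)$, then $\pi_\varphi(\Gamma)''$ is amenable.
\item[(P3)] The group $\Rad(\Gamma)$ is finite.
\item[(P4)] For each $n$, the $n$-dimensional unitary representations of $\Gamma$ fall into finitely many equivalence classes.
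\item[(P5)] If an extremal character $\varphi$ is not supported on $\Rad(\Gamma)$, then $\pi_\varphi(\Gamma)''$ is finite dimensional.
\end{itemize}
The group is \emph{charmenable} when (P1) and (P2) hold, and \emph{charfinite} when all five hold.
\end{defn*}

Character rigidity for higher rank lattices goes back to Bekka \cite{Be07} and Peterson \cite{Pe14}. Boutonnet and Houdayer \cite{BH21} approached it, for real Lie groups, by extending the structure theorem of Nevo and Zimmer \cite{NZ99,NZ02} to von Neumann algebras. Lattices in products were treated in \cite{BBHP22}. The remaining case is the main theorem of Bader, Boutonnet and Houdayer \cite[Theorem A]{BBH23}, which we reprove here.

\begin{letterthm}\label{thm:A}
Suppose that $\bfG$ is a connected almost $k$-simple algebraic group over a local field $k$, with $\rk_k(\bfG)\geq2$. All lattices of $\bfG(k)$ are charfinite.
\end{letterthm}

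The difficulty lies in the noncommutative Nevo--Zimmer theorem, which we prove in a form that does not assume ergodicity. Put $G=\bfG(k)$ and let $P$ be the group of $k$-points of a minimal parabolic $k$-subgroup. For $P<Q<G$, we regard $L^\infty(G/Q)$ as a subalgebra of $L^\infty(G/P)$. We abbreviate ``unital completely positive'' to ucp.

\begin{letterthm}\label{thm:B}
Let $\bfG$ be as in Theorem \ref{thm:A}, and let $L$ be either $G$ or a lattice in $G$. Suppose that $L$ acts on a von Neumann algebra $M$ and that $E:M\to L^\infty(G/P)$ is an $L$-equivariant faithful normal ucp map. Then one of the following holds.
\begin{itemize}
\item $E(M)=\C1$.
\item There are a parabolic subgroup $P<Q\neq G$, a constant $c>0$ and an $L$-equivariant normal $*$-homomorphism $\iota:L^\infty(G/Q)\to M$ such that $E(\iota(f))=cf$ for all $f\in L^\infty(G/Q)$.
\end{itemize}
If $M^L=\C1$, then in the second case $\iota$ is a unital embedding and $c=1$.
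\end{letterthm}

In the first case we call $E$ \emph{invariant}. In the second we call $\iota$ a \emph{partial projective factor}. For ergodic actions, Theorem \ref{thm:B} is \cite[Theorem C]{BBH23} when $L=G$, and \cite[Theorem 5.4]{BBH23} when $L$ is a lattice. The applications in \cite{BBH23} to arithmetic groups and to intermediate subalgebras are deduced there from these statements and Theorem \ref{thm:A}. We have nothing to add to those deductions.

Let us compare the two proofs. In \cite{BBH23}, the algebra $M$ is embedded in an induced algebra, and results of Ge and Kadison are used to find an abelian subalgebra whose point stabilizers contain split tori. A Gauss map is then built from the Zariski closures of these stabilizers. This step relies on Pink's theorem on compact subgroups of algebraic groups, and on a study of the non-standard isogenies in characteristics $2$ and $3$. Further arguments, involving the Poisson boundary, pass from algebraic varieties to flag varieties and from absolutely almost simple groups to general ones.

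None of these tools is used below. The map $E$ determines a $P$-invariant state $\psi$ on the algebra of $G$-continuous elements of $M$, and the proof has two steps.
\begin{enumerate}
\item In higher rank, if $E$ is not invariant, the GNS representation of $\psi|_B$ has a nonzero kernel for some separable $G$-invariant $\mathrm C^*$-subalgebra $B$.
\item In any rank, such a kernel yields a partial projective factor. It defines a closed $P$-invariant subset $F$ of the primitive ideal space of $B$, and we consider
\[ \zeta(x)=\{gP\in G/P\mid x\in gF\}. \]
Almost surely, $\zeta(x)$ is a union of Bruhat cells. There are finitely many such unions, and the stabilizer of one of them is the group $Q$.
\end{enumerate}
Since ergodicity is not required, Theorem \ref{thm:A} then follows from an exhaustion argument, without the charmenability criterion of \cite{BBHP22}.

Several ideas are borrowed. Step (1) averages along a singular direction and applies Mautner's lemma. This is the method of \cite{NZ99,NZ02}, which descends from Margulis' factor theorem and was adapted to von Neumann algebras in \cite{BH21} and \cite[Section 3]{BBH23}. We shorten it by asking for a weaker conclusion. The induction from $\Gamma$ to $G$, and the use of freeness on $G/Q$ to make positive definite functions vanish, follow \cite{BH21,BBHP22,BBH23}. The projection-valued measure on the primitive ideal space is due to Glimm \cite{Gl62}. As far as we know, step (2) is new, even for commutative algebras. Its closest relatives are the Gauss map arguments of Stuck \cite{St96} and of Nevo and Zimmer \cite{NZ02}. These work with point stabilizers, as does the recent quantitative Nevo--Zimmer theorem for real Lie groups \cite{GMSY26}.

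Section \ref{sec:prelim} gathers standard material. Steps (1) and (2) occupy Sections \ref{sec:reduction} and \ref{sec:factors}, and the two theorems are deduced in Section \ref{sec:main}.

%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Structure of almost simple algebraic groups}

Throughout, $\bfG$ is connected, almost $k$-simple and $k$-isotropic. Fix a maximal $k$-split torus in the chosen minimal parabolic subgroup, and let $\Delta$ be the set of simple roots, so that $|\Delta|=\rk_k(\bfG)$. Roman letters denote groups of $k$-points. Thus $T$ is the split torus, $V$ is the unipotent radical of $P$, and $Z$ is the finite center of $G$. For $\theta\subset\Delta$, let $P_\theta=H_\theta V_\theta$ be the standard parabolic subgroup with its Levi decomposition, and let $\oV_\theta$ be the opposite unipotent radical. We have $P_\emptyset=P$ and $P_\Delta=G$. Homogeneous spaces carry their invariant measure class.

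We use four classical facts; see \cite[\S\S20--21]{Bo91} and \cite[Chapters I and II]{Ma91}.
\begin{itemize}
\item[(G1)] The group $P$ is amenable and cocompact. Its orbits on $G/P$ are the finitely many Bruhat cells $VwP/P$, where $w$ normalizes $T$. The subgroups of $G$ containing $P$ are the $P_\theta$, and the base point is the only $P$-fixed point of $G/P_\theta$. The group $G$ is generated by $P$ and the $H_{\{\alpha\}}$, $\alpha\in\Delta$.
\item[(G2)] The $k$-points of a proper Zariski closed subset of $\bfG$ form a Haar null set. Multiplication is a homeomorphism from $V_\theta\times H_\theta\times\oV_\theta$ onto an open conull subset of $G$.
\item[(G3)] For each $\theta$ there is $s\in T$ centralizing $H_\theta$ such that $s^nvs^{-n}\to e$ and $s^{-n}\ov s^n\to e$ as $n\to+\infty$, uniformly for $v$ and $\ov$ in compact subsets of $V_\theta$ and $\oV_\theta$. If $\theta\neq\Delta$, then $V_\theta$ is nontrivial, so $s\notin Z$.
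\item[(G4)] If $N\lhd G$ is not central, then $G=NP$. Indeed, by Tits' simplicity theorem \cite{Ti64}, $N$ contains the group $G^+$ generated by the conjugates of $V$, and $G=G^+P$.
\end{itemize}

Recall also \emph{Mautner's lemma}: in a continuous unitary representation $\kappa$, a vector $\eta$ fixed by $s$ is fixed by every $v$ with $s^nvs^{-n}\to e$. This is because $\|\kappa_v\eta-\eta\|=\|\kappa_{s^nvs^{-n}}\eta-\eta\|$ for all $n$. The next lemma is well known.

\begin{lem}\label{lem:erg}
\begin{enumerate}
\item A lattice $\Gamma<G$ acts ergodically on $G/P$. Equivalently, $G$ acts ergodically on $G/\Gamma\times G/P$.
\item If $P<Q\neq G$ and $g\in G\setminus Z$, the fixed points of $g$ in $G/Q$ form a null set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both statements say that $P$ is ergodic on $G/\Gamma$. A $P$-fixed vector in $L^2(G/\Gamma)$ is fixed by $\oV_\emptyset$, by (G3) and Mautner's lemma applied to $s^{-1}$. Since $P\oV_\emptyset$ is dense in $G$, the vector is constant.

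(2) Write $Q=\mathbf Q(k)$. The set $\{y\in\bfG\mid y^{-1}gy\in\mathbf Q\}$ is Zariski closed. It is proper, since otherwise $Q$ would contain the normal closure of $g$ in $G$, contrary to (G4). Now apply (G2).
\end{proof}

\subsection{Group actions on operator algebras}\label{ss:actions}

Actions on von Neumann algebras are denoted by $\sigma$ and are pointwise ultraweakly continuous. Let $G$ act on $M$, and let $E:M\to L^\infty(G/P)$ be an equivariant faithful normal ucp map. Denote by $A\subset M$ the $\mathrm C^*$-algebra of those $a$ for which $g\mapsto\sigma_g(a)$ is norm continuous. For $f\in L^1(G)$, the map
\[ \sigma_f:M\to M,\qquad \sigma_f(x)=\int_Gf(g)\sigma_g(x)\dd g \]
is normal and has norm at most $\|f\|_1$. Moreover $\sigma_g\sigma_f=\sigma_{g\cdot f}$, where $g\cdot f$ is the left translate of $f$. Hence $\sigma_f(M)\subset A$. Taking $f$ in an approximate identity, we see that $A$ is ultraweakly dense in $M$ and that each $a\in A$ is a norm limit of elements $\sigma_f(a)$.

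The function $E(\sigma_f(a))=\sigma_f(E(a))$ is a convolution, so it is continuous on $G/P$. Therefore $E(A)\subset C(G/P)$. Evaluation at the base point defines a $P$-invariant state $\psi$ on $A$, and
\begin{equation}\label{eq:psi}
E(a)(gP)=\psi(\sigma_g^{-1}(a))\qquad(a\in A,\ g\in G).
\end{equation}
Thus $E$ is invariant if and only if $\psi$ is $G$-invariant. Let $(\pi,\cH,\xi)$ be the GNS triple of $(A,\psi)$. The formula $\kappa_g\pi(a)\xi=\pi(\sigma_g(a))\xi$ defines a continuous unitary representation of $P$ on $\cH$, with $\kappa_g\pi(a)\kappa_g^*=\pi(\sigma_g(a))$.

The representation $\pi$ need not extend normally to $M$. The following substitute suffices.

\begin{lem}\label{lem:cont}
For $f\in L^1(G)$, the map $\pi\circ\sigma_f:M\to\rB(\cH)$ is continuous on bounded sets, from the ultraweak topology to the weak operator topology.
\end{lem}

\begin{proof}
Fix $b,b'\in A$ and put $\Theta(x)=E(b'^*\sigma_f(x)b)$, so that $\Theta:M\to L^\infty(G/P)$ is normal. As $g\to e$, we have $\|\sigma_g(\Theta(x))-\Theta(x)\|\to0$ uniformly for $\|x\|\leq1$. By the Arzel\`a--Ascoli theorem, $\Theta$ maps the unit ball into a norm compact subset of $C(G/P)$. On that subset, the norm topology agrees with the weak-$*$ topology of $L^\infty(G/P)$. So the value of $\Theta(x)$ at the base point, namely $\langle\pi(\sigma_f(x))\pi(b)\xi,\pi(b')\xi\rangle$, is ultraweakly continuous on the unit ball. The lemma follows since $\xi$ is cyclic.
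\end{proof}

Projection-valued measures are countably additive, and their total mass may be any projection.

\begin{lem}\label{lem:ext}
Let $L$ be $G$ or a lattice, let $E:M\to L^\infty(G/P)$ be an $L$-equivariant faithful normal ucp map, and let $P<Q\neq G$ and $c>0$. Either of the following gives a partial projective factor.
\begin{enumerate}
\item An equivariant projection-valued measure $\sfm$ on $G/Q$, with values in $M$, such that $E(\sfm(D))=c1_D$ for all Borel sets $D$.
\item An equivariant $*$-homomorphism $\iota_0:C(G/Q)\to M$ such that $E(\iota_0(f))=cf$ for all $f$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), $\sfm$ vanishes on null sets because $E$ is faithful. So $\iota(f)=\int f\dd\sfm$ is a well defined normal $*$-homomorphism on $L^\infty(G/Q)$, and it has the required properties. In case (2), the spectral measure of $\iota_0$ satisfies (1), since a finite Borel measure on $G/Q$ is determined by its values on $C(G/Q)$.
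\end{proof}

\subsection{The primitive ideal space}

Let $B$ be a separable unital $\mathrm C^*$-algebra with a pointwise norm continuous action of $G$. Its primitive ideal space $X=\Prim(B)$ has as open sets the
\[ O_J=\{x\in X\mid J\not\subset x\}, \]
where $J$ runs over the closed two-sided ideals. This space need not be Hausdorff. The action $G\times X\to X$ is continuous, because $x\mapsto\|b+x\|$ is lower semicontinuous \cite[3.3.2]{Di77} and $\|b+gx\|$ is continuous in $g$, uniformly in $x$.

\begin{lem}[Glimm \cite{Gl62}]\label{lem:glimm}
There is a unique projection-valued measure $\sfz$ on the Borel sets of $X$, with values in the center of $B^{**}$, such that $\sfz(O_J)=\sup_nb_n$ whenever $(b_n)$ is an increasing approximate unit of $J$. It is $G$-equivariant.
\end{lem}

\begin{proof}
We recall the argument. A cyclic representation of $B$ is a direct integral $\int^\oplus\pi_t$ of irreducible ones \cite[8.5.2]{Di77}. The map $t\mapsto\ker\pi_t$ is measurable, since $\ker\pi_t\in O_J$ if and only if $\pi_t(b_n)\neq0$ for some $n$, and in that case $\pi_t(b_n)\to1$ strongly. Associate with $Y\subset X$ the diagonal projection of $\{t\mid\ker\pi_t\in Y\}$, and sum over the cyclic summands of the universal representation. This defines a projection-valued measure with $\sfz(O_J)=\sup_nb_n$. The sets $Y$ for which $\sfz(Y)$ lies in the center of $B^{**}$ form a $\sigma$-algebra containing the open sets. Uniqueness follows from Dynkin's lemma, and it implies equivariance.
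\end{proof}

%%%%%%%%%%
\section{Reduction to a non-faithful GNS representation}\label{sec:reduction}

We keep the notation of Section \ref{ss:actions}. The following theorem is the only part of the proof of Theorem \ref{thm:B} that uses higher rank.

\begin{thm}\label{thm:first}
Assume that $\rk_k(\bfG)\geq2$ and that $E$ is not invariant. Then there is a separable unital $G$-invariant $\mathrm C^*$-subalgebra $B\subset A$ such that the GNS representation of $(B,\psi|_B)$ is not injective.
\end{thm}

\begin{proof}
The state $\psi$ is invariant under $P$ but not under $G$. By (G1), there are $\theta=\{\alpha\}$ and a self-adjoint $a\in A$ such that $h\mapsto\psi(\sigma_h(a))$ is not constant on $H_\theta$. The rank assumption gives $\theta\neq\Delta$, so the element $s$ of (G3) is not central. Let $p$ be the projection of $\cH$ onto the $\kappa_s$-fixed vectors. Then $p\xi=\xi$, and Mautner's lemma gives $\kappa_vp=p$ for $v\in V_\theta$. Put
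\[ a_n=\frac1n\sum_{j=1}^n\sigma_{s^j}(a), \]
and let $x=x^*\in M$ be an ultraweak cluster point of $(a_n)$. By (G2), almost every $g\in G$ can be written uniquely as $g=vh\ov\in V_\theta H_\theta\oV_\theta$. We set $h(g)=h$.

\smallskip
\textbf{Claim.} For every $f\in L^1(G)$, the following holds in the weak sense:
\begin{equation}\label{eq:claim}
\pi(\sigma_f(x))\,p=\int_Gf(g)\,p\,\pi(\sigma_{h(g)}(a))\,p\dd g.
\end{equation}

For $g=vh\ov$, we have $gs^j=vs^jh(s^{-j}\ov s^j)$ and $s^{-j}\ov s^j\to e$. Since $a\in A$, it follows that $\|\sigma_{gs^j}(a)-\sigma_{vs^j}(\sigma_h(a))\|\to0$. Hence
\[ \Big\|\pi(\sigma_g(a_n))\,p-\kappa_v\Big(\frac1n\sum_{j=1}^n\kappa_s^j\Big)\pi(\sigma_h(a))\,p\Big\|\to0. \]
By the mean ergodic theorem, $\pi(\sigma_g(a_n))p$ converges strongly to $\kappa_vp\,\pi(\sigma_h(a))p=p\,\pi(\sigma_h(a))p$. By dominated convergence, $\pi(\sigma_f(a_n))p$ converges weakly to the right-hand side of \eqref{eq:claim}. Lemma \ref{lem:cont} identifies this limit with $\pi(\sigma_f(x))p$, which proves the claim.

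\smallskip
Let $B$ be the unital $\mathrm C^*$-algebra generated by the $\sigma_f(x)$, $f\in L^1(G)$. It is $G$-invariant, and it is separable because $L^1(G)$ is. The generators form a self-adjoint set, and by \eqref{eq:claim} they preserve $p\cH$. So $\kappa_s$ is the identity on $\overline{\pi(B)\xi}$, which is the GNS space of $\psi|_B$. Consequently, for every $b\in B$, the element $\sigma_s(b)-b$ acts as $0$ on that space.

Suppose that the GNS representation of $\psi|_B$ is injective. Then $s$ acts trivially on $B$, so the kernel of the action of $G$ on $B$ is not central. By (G4), $\psi|_B$ is $G$-invariant. Now \eqref{eq:claim} gives
\[ \psi(\sigma_f(x))=\int_Gf(g)\,\psi(\sigma_{h(g)}(a))\dd g, \]
and the left-hand side is unchanged when $f$ is left translated. Thus $g\mapsto\psi(\sigma_{h(g)}(a))$ is essentially constant. It is continuous on the open set $V_\theta H_\theta\oV_\theta$, so it is constant there. This contradicts the choice of $a$.
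\end{proof}

%%%%%%%%%%
\section{Projective factors}\label{sec:factors}

We again keep the notation of Section \ref{ss:actions}, but now allow $\bfG$ to have rank one.

\begin{thm}\label{thm:second}
Let $B\subset A$ be a separable unital $G$-invariant $\mathrm C^*$-subalgebra. If the GNS representation of $(B,\psi|_B)$ is not injective, then $(M,E)$ has a partial projective factor.
\end{thm}

The next lemma takes the place of the Gauss map.

\begin{lem}\label{lem:bruhat}
Let $G$ act continuously on a topological space $X$, not necessarily Hausdorff. Let $\lambda$ be a $P$-invariant Borel probability measure on $X$, and let $F\subset X$ be closed and $P$-invariant. Then for $\lambda$-almost every $x$, the closed set
\[ \zeta(x)=\{gP\in G/P\mid x\in gF\} \]
is a union of Bruhat cells.
\end{lem}

\begin{proof}
By continuity of the action, $\zeta(x)$ is closed, and $CF$ is closed for every compact $C\subset G$. Fix a cell $VwP/P$ and put $F_w=wF$. This closed set is $T$-invariant, since $w$ normalizes $T$. Let $s$ be given by (G3) for $\theta=\emptyset$, and let $(C_j)$ be a decreasing basis of compact neighborhoods of $e$ in $V$.

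Let $C\subset V$ be compact. For each $j$ there is $n$ with $s^nCs^{-n}\subset C_j$. As $\lambda$ and $F_w$ are $s$-invariant,
\[ \lambda(CF_w)=\lambda(s^nCs^{-n}F_w)\leq\lambda(C_jF_w). \]
Since $F_w$ is closed, $\bigcap_jC_jF_w=F_w$. Letting $j\to\infty$ and then exhausting $V$ by compact sets, we obtain $\lambda(VF_w)=\lambda(F_w)$.

For $v\in V$, the subset $vF_w$ of $VF_w$ also has measure $\lambda(F_w)$. Choose a countable dense subset $V_0\subset V$. Then
\[ VF_w\setminus\bigcap_{v\in V_0}vF_w \]
is null. Let $x$ lie outside this set. If $\zeta(x)$ meets $VwP/P$, then it contains $V_0wP/P$, and hence the whole cell because it is closed. As there are finitely many cells, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $I\neq0$ be the kernel of the GNS representation of $\psi|_B$. It is a $P$-invariant ideal on which $\psi$ vanishes. Put $X=\Prim(B)$ and $F=X\setminus O_I$, and let $\sfz$ be as in Lemma \ref{lem:glimm}. Extend $\psi|_B$ to a normal state on $B^{**}$, and extend the inclusion $B\subset M$ to an equivariant normal $*$-homomorphism $\rho:B^{**}\to M$. Then $\lambda=\psi\circ\sfz$ is a $P$-invariant probability measure on $X$, and $\lambda(F)=1$.

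For every Borel set $Y\subset X$, we have
\begin{equation}\label{eq:lambda}
E(\rho(\sfz(Y)))(gP)=\lambda(g^{-1}Y)\quad\text{for almost every }gP.
\end{equation}
For $Y=O_J$, this follows by applying \eqref{eq:psi} to an increasing approximate unit of $J$ and using the normality of $E$. The general case, including the measurability of the right-hand side, follows from Dynkin's lemma.

Let $\cK$ be the compact metrizable $G$-space of closed subsets of $G/P$, with the Vietoris topology. The map $\zeta:X\to\cK$ of Lemma \ref{lem:bruhat} is $G$-equivariant. It is Borel: the sets $\{\Omega\in\cK\mid\Omega\cap(CP/P)\neq\emptyset\}$, with $C\subset G$ compact, generate the Borel structure of $\cK$, and their preimages are the closed sets $CF$. By Lemma \ref{lem:bruhat}, the measure $\zeta_*\lambda$ is carried by finitely many $P$-fixed points of $\cK$. Since $\lambda(F)=1$, its atoms are nonempty subsets of $G/P$.

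Suppose that the only atom is $G/P$ itself. Then $\lambda(g^{-1}O_I)=0$ for all $g\in G$. By \eqref{eq:lambda} and the faithfulness of $E$, we get $\rho(\sfz(O_I))=0$. But this projection acts as the identity on $I\neq0$, a contradiction.

We may therefore choose an atom $\Omega$ of $\zeta_*\lambda$ with $\emptyset\neq\Omega\neq G/P$. Let $c>0$ be its mass and $Q$ its stabilizer in $G$. Then $P<Q\neq G$, so $Q$ is a proper parabolic subgroup by (G1). We identify $G/Q$ with the compact orbit $G\Omega\subset\cK$. By (G1) again, $\Omega$ is the only $P$-fixed point of this orbit. Hence the restriction of $\zeta_*\lambda$ to $G/Q$ is $c$ times the Dirac mass at the base point. For a Borel set $D\subset G/Q$, put
\[ \sfm(D)=\rho(\sfz(\zeta^{-1}(D))). \]
This is an equivariant projection-valued measure with values in $M$, and \eqref{eq:lambda} gives
\[ E(\sfm(D))(gP)=(\zeta_*\lambda)(g^{-1}D)=c\,1_D(gQ). \]
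We conclude by Lemma \ref{lem:ext}(1).
\end{proof}

%%%%%%%%%%
\section{Proofs of the main results}\label{sec:main}

From now on, $\rk_k(\bfG)\geq2$ and $\Gamma<G$ is a lattice.

\subsection{The noncommutative Nevo--Zimmer theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A partial projective factor $\iota$ is injective, and $\iota(1)$ is a nonzero projection in $M^L$ with $E(\iota(1))=c$. This gives the last assertion. For $L=G$, the dichotomy is the conjunction of Theorems \ref{thm:first} and \ref{thm:second}.

Let now $L=\Gamma$, and assume that $E$ is not invariant. Let $\tM\subset L^\infty(G)\ovt M$ be the induced algebra, defined by the condition $x(g\gamma)=\sigma_\gamma^{-1}(x(g))$ for $\gamma\in\Gamma$. The group $G$ acts on it by left translation. The formulas
\[ \hE(x)(g\Gamma,b)=(\id\otimes E)(x)(g,g^{-1}b),\qquad \tE(x)(b)=\int_{G/\Gamma}\hE(x)(y,b)\dd y, \]
where $\mathrm dy$ is the invariant probability measure, define $G$-equivariant faithful normal ucp maps
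\[ \hE:\tM\to L^\infty(G/\Gamma\times G/P),\qquad \tE:\tM\to L^\infty(G/P). \]

The map $\tE$ is not invariant. Otherwise, $\tE(hx)$ would be constant for all $x\in\tM$ and $h\in L^\infty(G/\Gamma)\subset\tM$. Since $\hE$ is $L^\infty(G/\Gamma)$-linear, $\hE(x)$ would not depend on $b$, and so neither would $(\id\otimes E)(x)$. Taking $x$ equal to a given $a\in M$ on a fundamental domain, we would find that $E(a)$ is constant.

By the case $L=G$, there is a partial projective factor $\ti:L^\infty(G/Q)\to\tM$, with some constant $c$. The function $\hE(\ti(1))$ is $G$-invariant, so it equals $c$ by Lemma \ref{lem:erg}(1). Let $D\subset G/Q$ be Borel. The nonnegative function $\hE(\ti(1_D))$ has integral $c1_D$ over $G/\Gamma$, so it vanishes wherever $1\otimes1_D$ does. The same holds for the complement of $D$, and the two functions add up to $c$. Hence $\hE(\ti(1_D))=c(1\otimes1_D)$. It follows that
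\begin{equation}\label{eq:ind}
(\id\otimes E)(\ti(f))(g,b)=cf(gb)\qquad(f\in L^\infty(G/Q)).
\end{equation}

If $f\in C(G/Q)$, the orbit map of $\ti(f)$ is norm continuous. So $\ti(f)$ is a norm limit of its convolutions by functions in $C_c(G)$. These convolutions are bounded norm continuous functions $G\to M$, and therefore so is $\ti(f)$. We may thus define a $*$-homomorphism
\[ \iota_0:C(G/Q)\to M,\qquad\iota_0(f)=\ti(f)(e). \]
It is $\Gamma$-equivariant, since $\iota_0(\gamma\cdot f)=\ti(f)(\gamma^{-1})=\sigma_\gamma(\iota_0(f))$. For $f\in C(G/Q)$, both sides of \eqref{eq:ind} are norm continuous functions of $g$ with values in $L^\infty(G/P)$. Evaluating at $e$ gives $E(\iota_0(f))=cf$, and Lemma \ref{lem:ext}(2) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Everything we need from Theorem \ref{thm:B} is contained in one statement about positive definite functions.

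\begin{prop}\label{prop:split}
For $\varphi\in\cP(\Gamma)$, the closed convex hull of the conjugacy orbit of $\varphi$ contains a function of the form $\omega\circ\pi_\varphi+\chi$, where
\begin{itemize}
\item $\omega$ is a positive functional on $\rB(\cH_\varphi)$, possibly zero, invariant under $\Ad\pi_\varphi(\Gamma)$;
\item $\chi$ is a positive definite function, possibly zero, supported on $\Gamma\cap Z$.
\end{itemize}
\end{prop}

\begin{proof}
A Borel fundamental domain gives a $\Gamma$-equivariant embedding $\ell^\infty(\Gamma)\to L^\infty(G)$. Since $P$ is amenable, we may average right translates along a F\o lner net of $P$ and take a pointwise weak-$*$ cluster point. This gives a $G$-equivariant ucp map $L^\infty(G)\to L^\infty(G/P)$. Let $\Phi:\ell^\infty(\Gamma)\to L^\infty(G/P)$ be the composition. Write $u_\gamma=\pi_\varphi(\gamma)$ and define
\[ E:\rB(\cH_\varphi)\to L^\infty(G/P),\qquad E(x)=\Phi\big(\delta\mapsto\langle xu_\delta\xi_\varphi,u_\delta\xi_\varphi\rangle\big). \]
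This ucp map is equivariant for the action $\Ad u$. Extend it to a normal equivariant map on the bidual $N=\rB(\cH_\varphi)^{**}$, and let $q\in N$ be its support projection. Then $q$ commutes with $u(\Gamma)$, we have $E(x)=E(qxq)$ for all $x$, and $E$ is faithful on $qNq$.

Let $r\leq q$ be a nonzero projection commuting with $u(\Gamma)$. By Lemma \ref{lem:erg}(1), $E(r)$ is a positive constant. So $E_r=E(r)^{-1}E|_{rNr}$ is an equivariant faithful normal ucp map on $rNr$. Call $r$ \emph{free} if $E(ru_\gamma)=0$ for all $\gamma\in\Gamma\setminus Z$.

\smallskip
\textbf{Claim.} If $E_r$ is not invariant, then $r$ dominates a free projection.

Theorem \ref{thm:B} provides a partial projective factor $\iota:L^\infty(G/Q)\to rNr$. The projection $r'=\iota(1)$ is nonzero and commutes with $u(\Gamma)$, and $E_{r'}(\iota(f))=f$ for all $f$. Hence the range of $\iota$ lies in the multiplicative domain of $E_{r'}$. Applying $E_{r'}$ to the identity $r'u_\gamma\,\iota(f)=\iota(\gamma\cdot f)\,r'u_\gamma$, we get
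\[ (f-\gamma\cdot f)\,E(r'u_\gamma)=0. \]
Let $f$ run through a countable subset of $C(G/Q)$ that separates points. Then $E(r'u_\gamma)$ vanishes almost everywhere outside the preimage of the fixed set of $\gamma$ in $G/Q$. For $\gamma\notin Z$, this set is null by Lemma \ref{lem:erg}(2). So $r'$ is free, as claimed.

\smallskip
Let $r_0$ be the sum of a maximal orthogonal family of free projections, and put $r=q-r_0$. By the claim, $E$ takes scalar values on $rNr$. So $\omega(x)=E(rxr)$ defines an invariant positive functional on $\rB(\cH_\varphi)$, and
\[ E(u_\gamma)=\omega(u_\gamma)+E(r_0u_\gamma). \]
The last term is zero if $\gamma\notin Z$. If $\gamma\in Z$, it is $\Gamma$-invariant, hence constant. It therefore defines a scalar positive definite function $\chi$ supported on $\Gamma\cap Z$.

Finally, compose $\Phi$ with any state on $L^\infty(G/P)$ to obtain a mean $m$ on $\Gamma$. Then
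\[ \omega(u_\gamma)+\chi(\gamma)=m\big(\delta\mapsto\varphi(\delta^{-1}\gamma\delta)\big)\qquad(\gamma\in\Gamma). \]
Since $m$ is a weak-$*$ limit of finitely supported probability measures, this function lies in the closed convex hull of the orbit of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The lattice $\Gamma$ is infinite and has property (T) \cite[Theorems 1.6.1 and 1.7.1]{BHV08}. In particular, it is not amenable.

(P1) In Proposition \ref{prop:split}, both $\omega\circ\pi_\varphi$ and $\chi$ are conjugation invariant. So the closed convex hull of every orbit in $\cP(\Gamma)$ contains a character.

(P5) and (P2). Let $\varphi$ be an extremal character. Its orbit is a single point, so $\varphi=\omega\circ\pi_\varphi+\chi$. If $\omega=0$, then $\varphi$ is supported on $\Gamma\cap Z\subset\Rad(\Gamma)$. Otherwise $\rB(\cH_\varphi)$ has an $\Ad\pi_\varphi(\Gamma)$-invariant state. By \cite[Theorem 5.1]{Be90}, this is equivalent to $\pi_\varphi\otimes\overline{\pi_\varphi}$ having almost invariant vectors. Property (T) then gives a nonzero Hilbert--Schmidt operator commuting with $\pi_\varphi(\Gamma)$, and hence a nonzero finite dimensional invariant subspace. The factor $\pi_\varphi(\Gamma)''$ acts faithfully on this subspace. So it is finite dimensional, and in particular amenable.

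(P3) Put $\Lambda=\Rad(\Gamma)$ and apply Proposition \ref{prop:split} to the character $1_\Lambda$, whose GNS space is $\ell^2(\Gamma/\Lambda)$. If $\omega\neq0$, its restriction to $\ell^\infty(\Gamma/\Lambda)$ is a nonzero multiple of an invariant mean. Then $\Gamma/\Lambda$, and hence $\Gamma$, would be amenable. So $\omega=0$, and $\Lambda\subset Z$ is finite.

(P4) This is a standard consequence of property (T). Let $(S,\varepsilon)$ be a Kazhdan pair with $S$ finite. Suppose that two irreducible unitary representations $u,u'$ on $\C^n$ satisfy $\|u_\gamma-u'_\gamma\|<\varepsilon$ for $\gamma\in S$. Then the identity matrix is $(S,\varepsilon)$-invariant for the action $x\mapsto u_\gamma x(u'_\gamma)^*$ on $\mathrm M_n(\C)$ with the normalized Hilbert--Schmidt norm. So there is a nonzero intertwiner, and $u\simeq u'$. By compactness of $\mathrm U(n)^S$, there are finitely many irreducible classes in each dimension. Complete reducibility gives (P4).
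\end{proof}

%%%%%%%%%%
\begin{thebibliography}{BBHP22}

\bibitem[BBH23]{BBH23} U.~Bader, R.~Boutonnet, C.~Houdayer, \emph{Charmenability of higher rank arithmetic groups}. Ann. H. Lebesgue \textbf{6} (2023), 297--330. arXiv:2112.01337.

\bibitem[BBHP22]{BBHP22} U.~Bader, R.~Boutonnet, C.~Houdayer, J.~Peterson, \emph{Charmenability of arithmetic groups of product type}. Invent. Math. \textbf{229} (2022), 929--985.

\bibitem[Be90]{Be90} B.~Bekka, \emph{Amenable unitary representations of locally compact groups}. Invent. Math. \textbf{100} (1990), 383--401.

\bibitem[Be07]{Be07} B.~Bekka, \emph{Operator-algebraic superrigidity for $\mathrm{SL}_n(\mathbb Z)$, $n\geq3$}. Invent. Math. \textbf{169} (2007), 401--425.

\bibitem[BHV08]{BHV08} B.~Bekka, P.~de la Harpe, A.~Valette, \emph{Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem[Bo91]{Bo91} A.~Borel, \emph{Linear algebraic groups}. Second edition, Springer, 1991.

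\bibitem[BH21]{BH21} R.~Boutonnet, C.~Houdayer, \emph{Stationary characters on lattices of semisimple Lie groups}. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 1--46.

\bibitem[Di77]{Di77} J.~Dixmier, \emph{$\mathrm C^*$-algebras}. North-Holland, 1977.

\bibitem[GMSY26]{GMSY26} I.~Gekhtman, S.~Machado, O.~Solan, Y.~Yifrach, \emph{The structure of almost stationary measures}. arXiv:2608.01466.

\bibitem[Gl62]{Gl62} J.~Glimm, \emph{Families of induced representations}. Pacific J. Math. \textbf{12} (1962), 885--911.

\bibitem[Ma91]{Ma91} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}. Springer, 1991.

\bibitem[NZ99]{NZ99} A.~Nevo, R.~J.~Zimmer, \emph{Homogenous projective factors for actions of semi-simple Lie groups}. Invent. Math. \textbf{138} (1999), 229--252.

\bibitem[NZ02]{NZ02} A.~Nevo, R.~J.~Zimmer, \emph{A structure theorem for actions of semisimple Lie groups}. Ann. of Math. \textbf{156} (2002), 565--594.

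\bibitem[Pe14]{Pe14} J.~Peterson, \emph{Character rigidity for lattices in higher-rank groups}. Preprint, 2014.

\bibitem[St96]{St96} G.~Stuck, \emph{Minimal actions of semisimple groups}. Ergodic Theory Dynam. Systems \textbf{16} (1996), 821--831.

\bibitem[Ti64]{Ti64} J.~Tits, \emph{Algebraic and abstract simple groups}. Ann. of Math. \textbf{80} (1964), 313--329.

\end{thebibliography}

\end{document}
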